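\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\ep{\varepsilon}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\JJ{\mathbb{J}}
\def\cE{\mathcal{E}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\sG{\mathsf{G}}

\title{\Large\bf Periodic solutions of a perturbed Kepler problem:\\ from ellipticity to instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elliptic periodic solutions of a periodically perturbed Kepler problem need not be Lyapunov stable. After a $C^\infty$-small change of the perturbing potential they are unstable for a dense set of small values of the parameter, both in the plane and in space. The proof rests on a density theorem for instability in Newtonian equations of any dimension $d\geq2$. The known linear criterion is also completed in the plane and extended to space.
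\end{abstract}

\noindent{\footnotesize\textbf{AMS-Subject Classification}. 37J25, 37J40, 70F15.}

\section{Introduction}

Consider the equation
\begin{equation}\label{pk}
\ddot x=-\frac{x}{|x|^3}+\ep\,\nabla_xU(t,x),\qquad x\in\R^d\setminus\{0\},\quad d=2,3,
\end{equation}
where $t\in\T=\R/2\pi\mathbb Z$ and $U\in C^{0,3}$, that is, $U$ has three continuous derivatives in $x$. Fix an integer $N\geq1$. The Keplerian motions of minimal period $2\pi/N$ are described locally by Poincar\'e coordinates $(\lambda,u)$, where $\lambda$ is the mean longitude and $u\in\R^{2d-2}$ (see \cite{Fej}). Let $\gamma_N(\lambda,u)$ be the time average of $U$ along these motions. A non-degenerate critical point of $\gamma_N$ selects a motion $x_0(t)$, which continues to a family $x_\ep(t)$ of $2\pi$-periodic solutions. At the critical point we write
$$
D^2\gamma_N=\begin{pmatrix}\alpha&b^t\\ b&C\end{pmatrix},\qquad \alpha=\partial^2_{\lambda\lambda}\gamma_N,\qquad \Sigma=C-\alpha^{-1}bb^t\quad(\text{if }\alpha\neq0).
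$$

A periodic solution is \emph{elliptic} if its Floquet multipliers have modulus one and differ from $\pm1$. For $d=2$ and small $\ep>0$, Boscaggin and Ortega \cite{BO} proved that $x_\ep$ is elliptic when $\alpha$ and $\det D^2\gamma_N$ are positive, and unstable when one of them is negative. They left open whether the elliptic solutions are stable in the Lyapunov sense. The case $\alpha=0$ and the spatial problem were not covered either. We begin with these last two points. The standard symplectic matrix is denoted by $\JJ$.

\begin{theorem}\label{lin}
Let $d=2$ or $3$, and let $\ep>0$ be small.
\begin{itemize}
\item[(i)] If $\alpha>0$ and the eigenvalues of $\JJ\Sigma$ are purely imaginary and simple, then $x_\ep$ is elliptic with simple multipliers.
\item[(ii)] If $\alpha\leq0$, or if $\alpha>0$ and $\JJ\Sigma$ has an eigenvalue off the imaginary axis, then $x_\ep$ has a multiplier of modulus greater than one.
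\end{itemize}
In the plane the alternative is exhaustive, and (i) means $\alpha>0$, $\det D^2\gamma_N>0$.
\end{theorem}

Our main result answers the nonlinear question in the negative. Call a periodic solution \emph{strongly unstable} if a different solution is asymptotic to it, in position and velocity, as $t\to-\infty$. This implies Lyapunov instability.

\begin{theorem}\label{main}
Let $d=2$ or $3$, let $U\in C^\infty$, and assume the conditions in (i). There is $\ep_0>0$ with the following property. For every countable set $D\subset\,]0,\ep_0[$ there are potentials $\widetilde U$, arbitrarily close to $U$ in $C^\infty$, whose solutions $\widetilde x_\ep$ bifurcating from $x_0$ are
\begin{itemize}
\item elliptic with simple multipliers for every $\ep\in\,]0,\ep_0[$,
\item strongly unstable for every $\ep\in D$.
\end{itemize}
If $\nabla_xU(t,x_0(t))\not\equiv0$, then $\widetilde U-U$ can be taken to vanish to infinite order along the graph of $x_0$.
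\end{theorem}

The set $D$ may be dense. Thus no non-empty $C^\infty$-open condition on $U$ gives Lyapunov stability for all small $\ep$. Unless the force vanishes along $x_0$, neither does any condition on the full Taylor series of $U$ along $x_0$, such as a twist condition. Theorem \ref{main} follows from a general fact.

\begin{theorem}\label{gen}
Let $d\geq2$ and let $x_*$ be a $2\pi$-periodic solution of $\ddot x+\nabla_xW(t,x)=0$, with $W$ periodic in $t$ and $C^\infty$ near the graph of $x_*$. Let $\mathcal G\subset\T\times\R^d$ be an open set meeting this graph. There are potentials $V\in C_c^\infty(\mathcal G)$, arbitrarily small in $C^\infty$, such that $x_*$ is a strongly unstable solution for $W+V$. It remains so for $W+V+V'$ whenever $V'$ is smooth and
\begin{equation}\label{rob}
|\partial_x^\beta V'(t,x)|\leq\exp\big(-1/|x-x_*(t)|\big),\qquad|\beta|\leq3.
\end{equation}
\end{theorem}

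The range of dimensions is optimal, since for $d=1$ Moser's twist theorem gives open sets of stable cases.

The closest earlier result is due to Douady \cite{Dou}, who proved that instability is dense among elliptic fixed points of smooth symplectic maps in dimension at least four. Orbits asymptotic to elliptic points appear in \cite{KMV,FMS}. In the analytic class, unstable equilibria were constructed by Fayad \cite{Fay}. Fayad, Paradela, Saprykina and Seara \cite{FPSS} proved that locally integrable equilibria with indefinite quadratic part and at least five degrees of freedom can be approximated by unstable ones. These works use general Hamiltonians or symplectic maps. Douady first makes the map integrable near the fixed point and then modifies it in small regions of phase space. Neither step is available for potentials, because $V(t,x)$ acts on all orbits through $x$, whatever their velocity.

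We use instead wave packets of very short wavelength, which act appreciably only on orbits travelling with the wave. A suitable choice of direction makes an orbit near a resonant separatrix feel them exactly once per turn. The resulting drift is an instance of Arnold's mechanism \cite{Arn}, analysed in the spirit of the separatrix map \cite{Tre}.

Our theorems give density in the smooth class. We do not prove that instability is generic, which would be a form of Arnold's conjecture (see \cite{FPSS}), nor that it can hold on a whole interval of values of $\ep$.

Section \ref{s2} contains the proof of Theorem \ref{lin}. Sections \ref{s3} to \ref{s6}, whose notation is independent of it, prove Theorem \ref{gen}. Theorem \ref{main} is deduced in Section \ref{s7}, and some estimates for a pendulum are left to an appendix.

\section{Multipliers of the bifurcating solutions}\label{s2}

After an orthogonal change of frame, Poincar\'e coordinates $(\lambda,\Lambda,u)$ are analytic and symplectic near the orbit $x_0$. The Hamiltonian becomes $-\frac1{2\Lambda^2}-\ep\,\mathcal U(t,\lambda,\Lambda,u)$, and $\Lambda=N^{-1/3}$ along $x_0$.

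The continuation is carried out in \cite[Section 4]{BO}, for any number of variables $u$, by the implicit function theorem. With the potential as an additional parameter, that argument gives a neighborhood $\mathcal O$ of the initial condition of $x_0$, a $C^{0,3}$-neighborhood $\mathcal N$ of $U$ and $\ep_0>0$ with the following property. For each potential in $\mathcal N$ and $0<\ep<\ep_0$, exactly one $2\pi$-periodic solution starts in $\mathcal O$, and it is $O(\ep)$-close to the Keplerian motion given by the unique nearby critical point. The estimates below are uniform on $\mathcal N$. They refine the expansions in \cite[Section 5]{BO}; the distinction between exponents of order $\sqrt\ep$ and $\ep$ goes back to Poincar\'e.

\begin{proof}[Proof of Theorem \ref{lin}]
The variational equation has matrix $A_0+\ep A_1(t,\ep)$. The only non-zero entry of $A_0$ is $-3N^{4/3}$, in position $(\lambda,\Lambda)$. The matrix $A_1$ is bounded and trace-free, and outside that position it equals $-\JJ D^2\mathcal U+O(\ep)$, evaluated along $x_0$. The monodromy matrix is
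$$
S=I+2\pi A_0+\ep\int_0^{2\pi}(I+(2\pi-t)A_0)\,A_1\,(I+tA_0)\,dt+O(\ep^2).
$$
Hence
\begin{equation}\label{tr}
\operatorname{tr}S=2d-12\pi^2N^{4/3}\alpha\,\ep+O(\ep^2).
\end{equation}
The factors $A_0$ affect only the row $\lambda$ and the column $\Lambda$. Expanding with respect to the entry $(\lambda,\Lambda)$ we obtain, for some $c\neq0$ and locally uniformly in $\sigma\in\mathbb C$,
\begin{equation}\label{det}
\det\big(S-(1+2\pi\ep\sigma)I\big)=c\,\ep^{2d-1}\det\begin{pmatrix}\alpha&b^t\\ \JJ b&\JJ C+\sigma I\end{pmatrix}+O(\ep^{2d}).
\end{equation}

Let $\alpha\leq0$ and suppose that all multipliers $\mu_1^{\pm1},\dots,\mu_d^{\pm1}$ have modulus one. Then $\sum|1-\mu_i|^2=2d-\operatorname{tr}S=O(\ep^2)$, and so $\det(S-I)=\prod|1-\mu_i|^2=O(\ep^{2d})$. This contradicts \eqref{det} at $\sigma=0$.

Let $\alpha>0$. The determinant on the right of \eqref{det} is $\alpha\det(\JJ\Sigma+\sigma I)$. By Hurwitz's theorem, $2d-2$ multipliers have the form $1+2\pi\ep\sigma_i+o(\ep)$, where the $\sigma_i\neq0$ are the eigenvalues of $-\JJ\Sigma$. The other two satisfy $|\mu-1|/\ep\to\infty$. They are therefore inverse to each other, and by \eqref{tr} their sum is real and slightly less than $2$. So they are non-real of modulus one.

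If some $\sigma_i$ is not imaginary, we get (ii). If all are imaginary and simple, the symmetry $\mu\mapsto1/\bar\mu$ of the spectrum fixes each multiplier, and we get (i). Finally, for $d=2$ we have $\sigma_i^2=-\det\Sigma=-\alpha^{-1}\det D^2\gamma_N$.
\end{proof}

\begin{remark}
We have not used the trace criterion \cite[Proposition 2.1]{BO}, because it fails as stated. Consider the Hamiltonian $\frac\tau2r^2+\delta(\theta q+\frac12p^2)$, with conjugate pairs $(\theta,r)$, $(q,p)$ and $\tau\delta<0$. Its exponents satisfy $\sigma^4=\tau\delta^3$. As $\delta\to0$ its time-one map $S$ tends to the matrix $P_*$ of \cite{BO}, with $\det(S-I)>0$ and $\operatorname{tr}S<4$. Yet no eigenvalue of $S$ is real or of modulus one. The proof above shows that the main theorem of \cite{BO} is unaffected.
\end{remark}

\section{A resonant normal form}\label{s3}

We turn to Theorem \ref{gen}. Replacing $x$ by $x-x_*(t)$ and shifting time, we assume that $x_*=0$ and $(0,0)\in\mathcal G$. The polynomials added to $W$ in this section are multiplied by a cut-off function of $x$, so that they are supported in $\mathcal G$. After a first small perturbation, the matrix $W_2(t)=D_x^2W(t,0)$ has simple eigenvalues at $t=0$. The next lemma is of a known type; see \cite{RR}, and \cite{CM} for higher jets.

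\begin{lemma}\label{franks}
Given a small $t_1>0$, every symplectic matrix near the monodromy matrix $S$ is obtained by adding to $W$ a small potential $\frac12B(t)x\cdot x$, with $B$ supported in $]0,t_1[$.
\end{lemma}

\begin{proof}
Let $\Phi(t)$ be the fundamental matrix. The derivative of the monodromy with respect to $B$ is $S\JJ\int\Phi^t\operatorname{diag}(B,0)\Phi\,dt$. If it is not onto, there is a symmetric $C\neq0$ such that the block $C_{11}$ of $\Phi C\Phi^t$ vanishes on $]0,t_1[$. On that interval the blocks satisfy
$$
0=C_{12}+C_{12}^t,\qquad \dot C_{12}=C_{22},\qquad \dot C_{22}=-W_2C_{12}-C_{12}^tW_2 .
$$
Thus $C_{22}$ is both symmetric and antisymmetric, so it vanishes. The antisymmetric matrix $C_{12}$ then commutes with $W_2$, whose eigenvalues are simple, so it vanishes too. This contradicts $C\neq0$. We conclude by the inverse function theorem on a finite-dimensional space of functions $B$.
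\end{proof}

We use symplectic coordinates $z=(z_1,z_2,z')\in\mathbb C^d$, with actions $I_l=|z_l|^2/2$ and conjugate angles $\phi_l$. We write $I'=(I_3,\dots,I_d)$ and $E=\{z'=0\}$. If $d=2$, everything concerning $z'$ is to be ignored. Given a basis $k,k'$ of $\mathbb Z^2$, we define conjugate pairs $(q,p)$ and $(\theta,J)$ by
$$
q=k\cdot(\phi_1,\phi_2),\qquad\theta=k'\cdot(\phi_1,\phi_2),\qquad(I_1,I_2)=pk+Jk'.
$$
Finally, $L$ is the Lagrangian subspace tangent to $\{x=0\}$ at the origin at time $t=0$.

\begin{proposition}\label{nf}
After adding to $W$ an arbitrarily small potential in $C^\infty_c(\mathcal G)$ of order $O(|x|^2)$, one of the following holds. Either a multiplier lies off the unit circle, or in suitable smooth time-periodic symplectic coordinates the Hamiltonian is $K(z)+R(t,z)$, where $R$ is flat at $z=0$ and, for a basis $k,k'$ with $n=|k_1|+|k_2|\geq10$:
\begin{itemize}
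\item[(N1)] $K$ is a smooth function of $(z_1,z_2,I')$ commuting with $J$. Moreover $K=\omega_0J+\sum_{l\geq3}\omega_lI_l+O(|z|^4)$, with $1,\omega_0,\omega_3,\dots,\omega_d$ rationally independent.
\item[(N2)] The quartic part of $K|_E$ is $\frac12A(I_1,I_2)\cdot(I_1,I_2)$, with $A$ symmetric, $a:=Ak\cdot k\neq0$, and $Ak$ having non-zero components of opposite signs. We put $Q=Ak\cdot(I_1,I_2)$.
\item[(N3)] The first term of $K$ depending on the angles is $a_1I_1^{|k_1|/2}I_2^{|k_2|/2}\cos(q-q_1)$, with $a_1>0$.
\item[(N4)] If $d=2$, there is $v_0\in L\setminus\{0\}$ with $Q(v_0)=0$. If $d\geq3$, then $\dim(E\cap L)\leq1$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{franks}, unless the first alternative occurs, we may assume that the multipliers $e^{\pm2\pi i\omega_l}$ are simple and have no resonance of order at most four. Conjugating $S$ by a matrix near the identity moves $L$ freely with respect to the eigenplanes. We may therefore assume that $I_1,I_2$ are not proportional on $L$ if $d=2$, and that $\dim(E\cap L)\leq1$ if $d\geq3$. Indeed, these conditions fail only on proper algebraic subsets of the Lagrangian Grassmannian, as the examples $\R^2$ and $\{z_3=\bar z_2,\ z_l\in\R\text{ for }l\neq2,3\}$ show.

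Choose $\ell\in\R^d$ so that, at $t=0$ and to first order, $\ell\cdot x=\sum\Re(c_lz_l)$ with $c_1c_2\neq0$. Let $g_0(t)\geq0$ be a bump function concentrated near $t=0$. Adding $c\,g_0(t)(\ell\cdot x)^m$ to $W$, with $m\geq3$, does not change the Birkhoff normal form in degrees below $m$. In degree $m$ it adds the resonant part of this term. The average of $(\sum\Re(c_lz_l))^4$ over the angles, restricted to $E$, is
$$
\tfrac38\big(|c_1z_1|^4+4|c_1z_1|^2|c_2z_2|^2+|c_2z_2|^4\big),
$$
a non-degenerate quadratic form in $(I_1,I_2)$. Taking $m=4$ and $c$ small, we achieve $\det A\neq0$.

Choose $\bar I$ in the open positive quadrant with $A\bar I\cdot\bar I\neq0$. If $d=2$, take it in the interior of $(I_1,I_2)(L)$. A non-zero real vector $k^*\perp A\bar I$ satisfies the conditions in (N2), and for $d=2$ the corresponding form $Q$ changes sign on $L$. These properties are open in $A$ and in the direction of $k^*$.

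Take a long primitive integer vector $k$ with direction close to that of $k^*$. By Lemma \ref{franks} we can change the frequencies by $O(1/|k|)$, keeping the eigenplanes, so that $k_1\omega_1+k_2\omega_2\in\mathbb Z$ and this relation generates all resonances. Since $A$ varies continuously, (N2) and (N4) hold. The frequencies are defined modulo integers and $k$ is primitive, so the Floquet coordinates can be chosen with $k_1\omega_1+k_2\omega_2=0$.

The formal normal form is now autonomous and depends on the angles only through $q$. A last perturbation with $m=n$ gives (N3), because $c_1c_2\neq0$. Apply Borel's lemma to a generating function of the normalizing transformation and to the normal form, and average the latter along the flow of $J$. This gives the smooth coordinates and (N1).
\end{proof}

In the first alternative Theorem \ref{gen} follows from the unstable manifold theorem, since $V'$ does not alter the multipliers. From now on we assume the second. Replacing $z$ by $\bar z$ reverses the sign of all Hamiltonians, and we are free to use $-V$ instead of $V$. Hence we may suppose that $a>0$.

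\section{Coordinates along the separatrix}\label{s4}

We denote by $X_H$ and $\Phi_H^t$ the vector field and the flow of a Hamiltonian $H$. We have $Q=a(p-\bar pJ)$ for a constant $\bar p$. The cone
$$
\cC=\{z\in E\setminus\{0\}:Q(z)=0\}
$$
is a connected analytic manifold which spans $E$. The function $J$ does not vanish on $\cC$, and we choose the sign of $k'$ so that it is positive there.

Let $\mathsf x(t,z)$ be the position of the point whose coordinates at time $t$ are $\Phi_K^t(z)$. The functions $x=\mathsf x(0,z)$ and $y=\partial_t\mathsf x(0,z)$ agree with position and velocity up to flat terms. They are therefore local coordinates. We write $dx,dy$ for their differentials at $z=0$, so that $L=\ker dx$. The following lemma selects the place where the waves will act and their direction $\xi$.

\begin{lemma}\label{point}
There are $z_*\in\cC$, with $J(z_*)=1$ and $q_0:=q(z_*)\neq q_1$, and linear forms $w_*=\xi\cdot dy-\eta\cdot dx$ and $\psi_*=\xi\cdot dx$, such that:
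\begin{itemize}
\item[(a)] $dx$ is injective on the plane $\Pi=\operatorname{span}(z_*,X_Jz_*)$, and $w_*=0$ on $\Pi$;
\item[(b)] $w_*(X_Qz_*)$, $\psi_*(X_Qz_*)$ and $\psi_*(X_Jz_*)$ are non-zero;
\item[(c)] the form $f=w_*-\dfrac{w_*(X_Qz_*)}{\psi_*(X_Qz_*)}\psi_*$ is non-zero on each $z_l$-plane, $l\geq3$;
\item[(d)] if $d\geq3$, then $E\cap L\cap\ker w_*=\{0\}$; if $d=2$, this space is $\R v_0$ and $dQ_{z_*}(v_0)\neq0$.
\end{itemize}
In particular $f(X_Jz_*)\neq0$.
\end{lemma}

\begin{proof}
Note that $T_{z_*}\cC=\Pi\oplus\R X_Qz_*$, because $dq$ vanishes on $\Pi$ and $dq(X_Q)=a$.

Let $d=2$. Suppose that $dx(z)$ and $dx(X_Jz)$ were dependent along an orbit of $X_J$ in $\cC$. The image of this orbit under $dx$ would lie in a line. Its two frequencies $|k_1|,|k_2|$ are distinct and non-zero, so $dx(E)$ would lie in that line, which is absurd. Thus $dx$ is injective on $\Pi$ for generic $z_*$. Take a non-zero $\xi\perp dy(v_0)$. The expressions $\psi_*(X_Qz)$, $\psi_*(X_Jz)$ and $dQ_z(v_0)$ are non-zero linear forms in $z$, so they do not vanish at a generic $z_*\in\cC$. Now (a) determines $\eta$. If $w_*(X_Qz_*)=0$, then $w_*$ would vanish on $T_{z_*}\cC\oplus\R v_0=E$, contrary to $\xi\neq0$.

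Let $d\geq3$. By (N4), $T_{z_*}\cC\cap L=\{0\}$ for generic $z_*$. Any linear form can be written as $w_*$ above, and we let $w_*$ range over the annihilator of $\Pi$. After clearing the denominator in (c), each condition asks that a polynomial map of $w_*$ be non-zero. It is enough to satisfy them one at a time. There are non-zero vectors $v_Q,v_J\in L$, independent of $w_*$, with $\psi_*(X_Qz_*)=w_*(v_Q)$ and $\psi_*(X_Jz_*)=w_*(v_J)$. So (b) and (d) only ask that $w_*$ be non-zero at certain vectors outside $\Pi$. For (c), take a form vanishing on $T_{z_*}\cC$ but neither at $v_Q$ nor on the $z_l$-plane.
\end{proof}

Near $\cC$ the Hamiltonian $K$ describes a slow pendulum. Put
$$
\nu=J^{n/4},\qquad\varpi=(J^{1/4},I'/J),
$$
and let $K^0$ be the average of $K$ in $q$. By (N2), $K^0$ has a non-degenerate critical point in $p$, say $p_*=\bar pJ+O(J^{3/2}+|I'|)$, and $p_*/J$ is smooth in $\varpi$. Write $p=p_*+\nu P$. Since $n>4$, the function $\nu^{-2}(K-K^0|_{p=p_*})$ is smooth in $(q,P,\varpi)$ up to $\varpi=0$. By (N3) it there equals $\frac a2P^2+a_2\cos(q-q_1)$, with $a_2>0$.

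For small $\varpi$ there is thus a saddle, at $q=q_s(\varpi)$. Let $K_s(J,I')$ be the value of $K$ at the saddle. Its gradient tends to $(\omega_0,\omega_3,\dots,\omega_d)$ as $\varpi\to0$. The Morse lemma with parameters, applied in the variable $P$, gives
\begin{equation}\label{pend}
\cE:=K-K_s=\tfrac12\nu^2\big(Y^2-\mathsf f(\chi,\varpi)\sin^2(\chi/2)\big),\qquad\chi=q-q_s(\varpi).
\end{equation}
Here $Y(q,P,\varpi)$ and $\mathsf f$ are smooth, $\partial_PY>0$ and $\mathsf f>0$.

Let $J>0$ be small, $|z'|\leq J$ and $|\cE|\leq\nu^3$. Take the point with these values of $\cE,J,z'$ and with $q=q_0$, $\theta=\vartheta$, $Y>0$. We denote its image under $\Phi_\cE^\tau$ by
$$
\Psi(\tau,\vartheta,\cE,J,z').
$$
The functions $\cE$ and $J$ commute, and on $\{q=q_0,\theta=0\}$ the symplectic form reduces to that of $z'$. Hence $\Psi$ is symplectic, with conjugate pairs $(\tau,\cE)$ and $(\vartheta,J)$. In these variables $\Phi_K^t$ adds $t$ to $\tau$, adds $t\,\partial_JK_s$ to $\vartheta$, and rotates $z_l$ by the angle $t\,\partial_{I_l}K_s$. On the image of $\Psi$ we have $Q=O(J^{3/2})$.

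A quantity is \emph{polynomially bounded} if it is $O(J^{-C})$ for some $C$. We write $A_1\asymp A_2$ if $A_1/A_2$ stays between two positive constants. The next lemma is proved in the Appendix.

\begin{lemma}\label{chart}
(i) Where $Y>0$ and $q$ is near $q_0$, we have $X_\cE=\nu\,(cX_Q+o(\sqrt J))$ as $J\to0$, with $c\asymp1$. For $|\tau|\leq1$ all derivatives of $\Psi$ are polynomially bounded, and at $z'=0$ the map $\partial_{z'}\Psi$ is the inclusion of the $z'$-space up to $o(1)$.

(ii) Let $e^{-1/J}\leq\cE\leq\nu^3$, and let $T(\cE,J,I')$ be the time in which $q$ increases by $2\pi$. Then $T$ is polynomially bounded and $-\cE\,\partial_\cE T\asymp1/\nu$. For $-1\leq\tau\leq T+1$, all iterated derivatives of $\Psi$ under $\partial_\tau,\partial_\vartheta,\cE\partial_\cE,\partial_J,\partial_{z'}$ are polynomially bounded.

(iii) In the same range,
$$
\Psi(\tau+T,\vartheta,\cE,J,z')=\Psi\big(\tau,\vartheta+\Theta_0,\cE,J,(e^{i\Theta_l}z_l)_{l\geq3}\big),
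$$
where the angles $\Theta_0,\Theta_l$ depend on $(\cE,J,I')$. Their first derivatives, as well as $\partial_JT$ and $\partial_{I'}T$, are polynomially bounded.
\end{lemma}

\section{An oscillating potential}\label{s5}

Consider the surface $Z=\{\Psi(0,\vartheta,0,J,0)\}$. The map $J^{-1/2}\Psi(0,\vartheta,0,J,0)$ is smooth in $(\vartheta,J^{1/4})$ up to $J=0$, where it parametrizes the curve $Z_0=\cC\cap\{q=q_0,J=1\}$. Put $\hat x=dx(z_*)$, and choose a linear map $x\mapsto x^\flat\in\R^2$ which is injective on $dx(\Pi)$.

By Lemma \ref{point}(a), near the ray through $z_*$ the surface $Z$ is a graph over $x^\flat$. On it we can write $\xi\cdot y-\eta\cdot x=v_1(x^\flat)$. For small $x$ in a cone around $\hat x$, set
$$
v(x)=\eta\cdot x+v_1(x^\flat),\qquad w=\xi\cdot y-v(x).
$$
Then $w=0$ on this part of $Z$. As $r\to0$, the functions $r^{-1}v(r\,\cdot)$ converge in $C^\infty_{\rm loc}$ to a homogeneous function whose gradient at $\hat x$ is $\eta$. In particular $|\partial^\beta v|\leq C_\beta|x|^{1-|\beta|}$.

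Fix a small $\delta>0$. The constants in $O(\delta)$ will not depend on $\delta$, and this symbol also absorbs terms that tend to zero at the origin. If $x$ makes an angle $O(\delta)$ with $\hat x$, then
\begin{equation}\label{dw}
v(x)=\eta\cdot x+O(\delta)|x|,\qquad dw=w_*+O(\delta).
\end{equation}

\medskip\noindent\emph{Cut-off functions.} Put $r_j=4^{-j}$. Choose two points of $Z_0$ near $z_*$, with angles $\vartheta_0,\vartheta_1$, whose images under $dx$ have different directions, at an angle less than $\delta$ from $\hat x$. Let $\rho_0,\rho_1$ be smooth functions, homogeneous of degree zero and equal to one near the respective directions. We take them with disjoint supports inside the cone of angle $\delta$ around $\hat x$. Let $\rho\in C_c^\infty(]\frac27,\frac72[)$ equal one on $[\frac13,3]$. Reading the indices of $\rho_j$ and $\vartheta_j$ modulo $2$, define
$$
b_j(x)=\rho\big(|x|/(r_j|\hat x|)\big)\,\rho_j(x).
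$$
For $i\neq j$, the supports of $b_i$ and $b_j$ are at distance at least $c\max(r_i,r_j)$.

\medskip\noindent\emph{Amplitudes.} Since $R$ is flat, there are integers $m_j\to\infty$, with $m_j\leq j$ and $0\leq m_{j+1}-m_j\leq1$, such that $\kappa_j=r_j^{m_j}$ satisfies, for large $j$,
\begin{equation}\label{kappa}
\sup_t\|R(t,\cdot)\|_{C^3(|z|\leq\sqrt{r_j})}\leq\kappa_j^2,\qquad4^{m_j}\leq\kappa_{j-1}/\kappa_j\leq r_j^{-2}.
\end{equation}

\medskip\noindent\emph{The waves.} Let $M$ be a large integer, to be fixed in Section \ref{s6}, and put
$$
s_j=r_j^n,\qquad\sigma_j=r_j^M,\qquad h_j=s_j\sigma_j .
$$
Let $g\in C_c^\infty(]-1,1[)$ be even with integral one. Its Fourier transform $\hat g(\cdot)=\int g(\varsigma)e^{i\varsigma(\cdot)}d\varsigma$ is real. For $|t|\leq\pi$ define
\begin{equation}\label{V}
V_j(t,x)=\frac{\kappa_j}{\sigma_j}\,g\Big(\frac t{\sigma_j}\Big)\,b_j(x)\cos\frac{\xi\cdot x-t\,v(x)}{h_j},\qquad V=\sum_{j\geq j_0}V_j .
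\end{equation}
For each $l$ there is $C_l$ with $\|V_j\|_{C^l}=O(\kappa_jr_j^{-C_l})$. Hence $V$ is smooth and flat at $x=0$. For $j_0$ large it is supported in $\mathcal G$ and as small as we wish in $C^\infty$. We fix such a $j_0$ and a function $V'$ satisfying \eqref{rob}.

Consider the Hamiltonian
$$
H_t(z)=R(t,\Phi_K^tz)+(V+V')(t,\mathsf x(t,z)),
$$
and let $\cK$ be its flow from $t=-\pi$ to $t=\pi$. The Poincar\'e map of the perturbed equation is $\Phi_K^\pi\circ\cK\circ\Phi_K^\pi$. It is conjugate to
$$
F=\cK\circ\Phi_K^{2\pi}.
$$
Replacing $H_t$ by $\varrho H_t$, $0\leq\varrho\leq1$, gives an isotopy from the identity to $\cK$. It is generated by the Hamiltonian $G^\varrho=\int_{-\pi}^\pi H_t\circ\Xi^{\varrho}_t\,dt$, where $\Xi_t^\varrho$ is the flow of $\varrho H$ from time $\pi$ to time $t$. Therefore
\begin{equation}\label{first}
\Big\|G^\varrho-\int_{-\pi}^{\pi}H_t\,dt\Big\|_{C^2}\leq C\sup_t\|H_t\|_{C^3}^2
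\end{equation}
on small balls, the norm on the right being taken on the ball of double radius.

Put $G_i(z)=\int V_i(t,\mathsf x(t,z))\,dt$. Taylor's formula gives
$$
\xi\cdot\mathsf x(t,z)-t\,v(\mathsf x(t,z))=\xi\cdot x+t\,w(z)+t^2\psi(t,z),
$$
with $|\partial^\beta\psi|\leq C_\beta r_i^{-|\beta|}$ in the relevant region. The substitution $t=\sigma_i\varsigma$ yields
\begin{equation}\label{osc}
G_i=\kappa_i\,\Re\big(e^{\mathrm i\,\xi\cdot x/h_i}\alpha_i\big),\qquad\alpha_i(z)=\int B_i(\varsigma,z)\,e^{\mathrm i\varsigma w/s_i}\,d\varsigma,
\end{equation}
where
$$
B_i=g(\varsigma)\,b_i(\mathsf x(\sigma_i\varsigma,z))\exp\Big(\mathrm i\,\frac{\sigma_i}{s_i}\,\varsigma^2\psi(\sigma_i\varsigma,z)\Big).
$$
If $M>n$, then $|\partial_\varsigma^l\partial_z^\beta B_i|\leq C_{l,\beta}\,r_i^{-|\beta|}$.

From now on $j$ is large and we write $r,\kappa,s,h$ for $r_j,\kappa_j,s_j,h_j$. We work where $J\asymp r^2$, so that $\nu\asymp r^{n/2}$. The symbol $O(r^\infty)$ means $O(r^l)$ for every $l$ as $j\to\infty$. For instance, $\kappa=O(r^\infty)$.

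\begin{lemma}\label{key}
There are $\delta'\in\,]0,\delta[$ and $C_0$, independent of $M$, such that the following holds at the points $z=\Psi(\tau,\vartheta,\cE,J,z')$ with $\frac16\leq J/r^2\leq6$ and $|\cE|+|z'|\leq\sqrt\kappa$.
\begin{itemize}
\item[(i)] If $\kappa/2\leq\cE\leq3\kappa$ and $1\leq\tau\leq T-1$, then $G^\varrho$ and its $z$-derivatives up to order two are $\kappa\,O(r^\infty)$.
\item[(ii)] If $|\tau|\leq1$ and $|\vartheta-\vartheta_j|\leq\delta'$, the same is true of $G^\varrho-G_j$. Moreover $\alpha_j=\hat g(w/s)+O(r^{M-C_0})$, in the $C^2$ sense with respect to the variables of $\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Only indices with $r_i\leq Cr$ matter, and for them $\kappa_i/\kappa$ is polynomially bounded by \eqref{kappa}. The error in \eqref{first} and the contribution of $R$ are thus $\kappa\,O(r^\infty)$. So is the contribution of $V'$, since $\kappa\geq r^j$. The terms with $r_i<r^{3/2}$ contribute $O(r^{\frac32(m_j-C)})=\kappa\,O(r^\infty)$. It remains to study the $O(j)$ functions $G_i$ with $r^{3/2}\leq r_i\leq Cr$.

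In case (ii), if $\delta'$ is small, $b_j=1$ on a ball of radius $cr$ around $x(z)$. Hence the other $G_i$ vanish near $z$. Also $B_j=g+O(r^{M-n-2})$, together with two $z$-derivatives. This proves (ii).

In case (i) we claim that
\begin{equation}\label{far}
|w(z)|\geq s_i/r_i\qquad\text{if }z\in\operatorname{supp}G_i .
\end{equation}
Each integration by parts in \eqref{osc} then gains a factor $r_i$, and (i) follows.

Suppose that \eqref{far} fails. We have $x(z)=r_i(c_1\hat x+O(\delta))$ with $\frac14\leq c_1\leq4$. The functions $x,y$ differ from their linear parts by $O(r^2)=o(r_i)$. By \eqref{dw},
$$
dx(z)=r_i(c_1\hat x+O(\delta)),\qquad w_*(z)=O(\delta)\,r_i .
$$
Since $z'=O(r^\infty)$, Lemma \ref{point}(d) gives
$$
z=r_i(c_1z_*+O(\delta))+c_2v_0,
$$
where the last term is absent if $d\geq3$. If $d=2$, we use $Q(v_0)=0$ to get
$$
O(r^3)=Q(z)=O(\delta)\,r_i^2+c_2\,r_i\big(c_1\,dQ_{z_*}(v_0)+O(\delta)\big),
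$$
so that $c_2=O(\delta)r_i+O(r^{3/2})$. As $|z|\asymp r$, in all cases $r_i\asymp r$ and $z=r_i(c_1z_*+O(\delta))$.

In particular $q(z)=q_0+O(\delta)$. Follow $X_\cE$ from $z$, forwards or backwards, to the nearby section $q=q_0$. By Lemma \ref{chart}(i) the path stays in a cone of angle $O(\delta)$ around $z_*$. By \eqref{dw} and Lemma \ref{point}(b), $|\partial_\tau w|\asymp\nu r$ along it. Its end point is $O(r^\infty)$-close to $Z$, so $w=O(r^\infty)$ there. The path takes a time at least one, because $1\leq\tau\leq T-1$. Hence $|w(z)|\geq c\,r^{n/2+1}$. This is larger than $s_i/r_i\asymp r^{n-1}$, a contradiction.
\end{proof}

\section{Drift along the resonance}\label{s6}

An \emph{arc of rank $j$} is a $C^1$ curve
$$
e\in[1,2]\longmapsto\Psi\big(\tau(e),\vartheta(e),\kappa e,J(e),z'(e)\big)
$$
whose \emph{level} $J_0=\min J$ lies in $[r^2/5,5r^2]$, and such that
\begin{equation}\label{arc}
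\begin{gathered}
|\tau|\leq r,\qquad\Big|\frac{d\tau}{de}\Big|+\Big|\frac{d\vartheta}{de}\Big|\leq r,\\
\Big|\frac{dJ}{de}\Big|+\Big|\frac{dz'}{de}\Big|\leq\kappa r^{-n},\qquad|z_l|\leq\kappa r^{-n-1}\quad(l\geq3).
\end{gathered}
\end{equation}

\begin{proposition}\label{step}
Fix $\delta$ small and then $M$ large. For all large $j$ the following holds. Let $\Gamma$ be an arc of rank $j$ and level $J_0$. Put $j'=j$ if $J_0\leq4r^2$, and $j'=j-1$ otherwise. Then, for some polynomially bounded $m\geq1$, the curve $F^m(\Gamma)$ contains an arc of rank $j'$ and level at least $J_0+\kappa$. The corresponding intermediate iterates have norm $O(r)$.
\end{proposition}

\begin{proof}
We use the variables $\tau,\vartheta$ and
$$
e=\cE/\kappa,\qquad\iota=(J-J_0)/\kappa,\qquad\zeta=z'/\kappa .
$$
They will remain polynomially bounded. The equations of a Hamiltonian $G$ become
\begin{equation}\label{eqs}
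(\dot\tau,\dot\vartheta,\dot e,\dot\iota,\dot\zeta)=\kappa^{-1}\big(\partial_eG,\ \partial_\iota G,\ -\partial_\tau G,\ -\partial_\vartheta G,\ \JJ\nabla_{z'}G\big).
\end{equation}
Fix a compact interval $\Delta$, with non-empty interior, on which $\hat g>0$ and $\hat g'\neq0$. Let $\epsilon_*$ be the sign of $-f(X_Jz_*)$. Put $\mathsf c_l=\epsilon_*\JJ\nabla_{z_l}f$ for $l\geq3$. These vectors are non-zero by Lemma \ref{point}(c).

\medskip\noindent\emph{Step 1: one turn of the pendulum.} By Lemmas \ref{chart}(ii) and \ref{key}(i), the vector field \eqref{eqs} of $G^\varrho$ is $O(r^\infty)$ in $C^1$ when $\frac12\leq e\leq3$ and $1\leq\tau\leq T-1$. Up to an error of the same kind, $\Phi_K^{2\pi}$ is an isometry in these variables. After polynomially many iterations the total error is still $O(r^\infty)$ in $C^1$.

Using Lemma \ref{chart}(iii), we find that $\Phi_K^{2\pi}F^{m-1}(\Gamma)$ is given, up to $O(r^\infty)$ in $C^1$, by
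$$
\tau^-=\tau(e)+2\pi m-T(\kappa e,J_0,0),\qquad\vartheta^-=\vartheta(e)+2\pi m\Omega_0+\Theta_0,
$$
$$
e^-=e,\qquad\iota^-=\iota(e),\qquad\zeta_l^-=\exp\big(i(2\pi m\Omega_l+\Theta_l)\big)\,\zeta_l(e).
$$
These formulas are valid for the values of $e$ with $|\tau^-|\leq1$, since the $m-1$ intermediate applications of $\cK$ then occur at $2\leq\tau\leq T-2$. The numbers $\Omega_l,\Theta_l$, $l=0,3,\dots,d$, do not depend on $e$ or $m$, and $\Omega_l$ tends to $\omega_l$, up to a fixed sign, as $j\to\infty$.

We have $d\tau^-/de\asymp1/\nu$. Hence $\tau^-$ covers $[-1,1]$ for at least $c/\nu$ consecutive values of $m$. By (N1) the limiting rotation of $\T^{d-1}$ is minimal, so a bounded number of consecutive iterates is dense up to any fixed accuracy. We can therefore choose $m$ so that $|\vartheta^--\vartheta_j|\leq\delta'/2$ along the curve, and so that each
$$
\zeta_l^0:=\exp\big(i(2\pi m\Omega_l+\Theta_l)\big)\,\zeta_l(1)
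$$
is zero or makes an angle less than $\pi/8$ with $-\mathsf c_l$. The curve then contains a graph over $\tau\in[-\frac12,\frac12]$ with
\begin{equation}\label{graph}
\Big|\frac{d\vartheta^-}{d\tau}\Big|\leq C\nu r,\qquad\Big|\frac{de^-}{d\tau}\Big|+\Big|\frac{d\iota^-}{d\tau}\Big|+\Big|\frac{d\zeta^-}{d\tau}\Big|\leq r^{-n}.
\end{equation}

\medskip\noindent\emph{Step 2: the encounter with the wave.} Let
$$
\sG(\tau,\vartheta,z')=\kappa^{-1}G_j(\Psi(\tau,\vartheta,0,J_0,z')).
$$
For $|\tau|\leq1$ all derivatives of $\kappa^{-1}G_j\circ\Psi$ are polynomially bounded. By \eqref{eqs} and Lemma \ref{key}(ii), up to $O(r^\infty)$ in $C^1$, the last application of $\cK$ fixes $\tau,\vartheta$ and gives
\begin{equation}\label{kick}
e^+=e^--\sG_\tau,\qquad\iota^+=\iota^--\sG_\vartheta,\qquad\zeta^+=\zeta^-+\JJ\nabla_{z'}\sG .
\end{equation}
Here and below, functions are evaluated at $\Psi(\tau,\vartheta,0,J_0,0)$.

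We have $w=0$ at $\tau=0$, and $|dw/d\tau|\asymp\nu r$ along the graph. So $w/s\in\Delta$ on an interval of length $\asymp s/(\nu r)$, on which $|\tau|=O(r^{n/2-1})$. On this interval Lemma \ref{key}(ii) allows us to write
$$
\sG=\mathsf A\cos\varphi,\qquad\mathsf A=\hat g(w/s)+O(r^{M-C_0}),\qquad\varphi=\frac{\xi\cdot x}h+O(r^{M-C_0}),
$$
with errors in $C^2$. By Lemmas \ref{point}(b) and \ref{chart}(i),
\begin{equation}\label{phi}
|\varphi_\tau|\asymp\frac{\nu r}h,\qquad|\varphi_\vartheta|\leq\frac{Cr}h,\qquad|\nabla_{z'}\varphi|\leq\frac Ch .
\end{equation}
By \eqref{graph}, $\varphi$ is monotone along the graph and varies by an amount $\asymp s/h$, which tends to infinity. We restrict to a subinterval on which $\varphi$ runs through $[l_0\pi-\frac\pi3,l_0\pi+\frac\pi3]$. The parity of the integer $l_0$ is chosen so that $\hat g'\cos\varphi$ has sign $\epsilon_*$.

For any two partial derivatives $\partial,\partial'$,
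$$
\partial\partial'\sG=-\mathsf A\,\partial\varphi\,\partial'\varphi\,\cos\varphi+O(r^{-C_1}/h),
$$
with $C_1$ independent of $M$. Since $|\cos\varphi|\geq\frac12$, for $M$ large \eqref{graph}--\eqref{phi} give
\begin{equation}\label{cone}
\Big|\frac{de^+}{d\tau}\Big|\asymp\Big(\frac{\nu r}h\Big)^2,\qquad\Big|\frac{d\iota^+}{d\tau}\Big|+\Big|\frac{d\zeta^+}{d\tau}\Big|\leq\frac{C\nu r}{h^2}.
\end{equation}
At the two ends of the subinterval $e^+$ has opposite signs and modulus $\asymp\nu r/h$, which is much larger than $r^{-2}$. We restrict once more, to the part where $\kappa e^+\in[\kappa_{j'},2\kappa_{j'}]$, and take $\kappa e^+/\kappa_{j'}$ as the new parameter. By \eqref{kappa} and \eqref{cone}, and because $C/(\nu r)\leq r_{j'}^{-n}$, the new curve satisfies the first three conditions of \eqref{arc} for rank $j'$. On it we also have $|\sG_\tau|\leq3r^{-2}$.

\medskip\noindent\emph{Step 3: the gain.} For $\partial=\partial_\vartheta$ or $\partial=\nabla_{z_l}$ we have the identity
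$$
\partial\sG=\frac{\partial\varphi}{\varphi_\tau}\,\sG_\tau+\Big(\partial\mathsf A-\frac{\partial\varphi}{\varphi_\tau}\,\mathsf A_\tau\Big)\cos\varphi .
$$
The first term is $O(r^{-n/2-2})=o(r/s)$ in the first case and $O(r^{-n/2-3})=o(1/s)$ in the second. To evaluate the other term we use $\partial_\vartheta\Psi=X_J$, Lemma \ref{chart}(i) and \eqref{dw}. We obtain
\begin{align*}
\sG_\vartheta&=s^{-1}\hat g'(w/s)\cos\varphi\;\sqrt{J_0}\,\big(f(X_Jz_*)+O(\delta)\big),\\
\nabla_{z_l}\sG&=s^{-1}\hat g'(w/s)\cos\varphi\;\big(\nabla_{z_l}f+O(\delta)\big).
\end{align*}
By the choice of sign, $-\sG_\vartheta\asymp r^{1-n}$. Since $\iota\geq0$ on $\Gamma$, it follows that $\iota^+\geq1$. The new level is at least $J_0+\kappa$ and at most $J_0+O(r^\infty)$, so it is admissible for rank $j'$.

It remains to bound $\zeta_l^+$. We have $|\zeta_l^--\zeta_l^0|\leq2r^{-n}$. The increment $\zeta_l^+-\zeta_l^-$ has modulus $\asymp r^{-n}$ and makes an angle $O(\delta)$ with $\mathsf c_l$. If $|\zeta_l^0|\leq\frac12r^{-n-1}$, then clearly $|\zeta_l^+|\leq r^{-n-1}$. Otherwise the increment makes an angle less than $\pi/4$ with $-\zeta_l^-$, and
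$$
|\zeta_l^+|\leq|\zeta_l^-|-c\,r^{-n}\leq r^{-n-1}.
$$
Finally, $\kappa r^{-n-1}\leq\kappa_{j'}r_{j'}^{-n-1}$ by \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
The required potential is the sum of \eqref{V} and the perturbation in Proposition \ref{nf}. Fix $j_1$ so that Proposition \ref{step} holds for $j>j_1$. For each such $j$, start from the arc $\tau=\vartheta=0$, $J=r_j^2$, $z'=0$, and apply that proposition repeatedly.

Each step in rank $i$ raises the level by at least $\kappa_i$. Rank $i$ is therefore left after at most $N_i$ iterations of $F$, where $N_i$ does not depend on $j$. After some number $L_j\geq j-j_1$ of iterations we reach an arc of rank $j_1$. A point $z^{(j)}$ of this arc satisfies $|z^{(j)}|\asymp r_{j_1}$ and, for each $i>j_1$,
$$
|F^{-m}(z^{(j)})|\leq Cr_i\qquad\text{if }N_{j_1+1}+\dots+N_i\leq m\leq L_j .
$$
Any accumulation point $z^\infty$ of the sequence $z^{(j)}$ is non-zero, and $F^{-m}(z^\infty)\to0$ as $m\to+\infty$. It gives a solution asymptotic to $x_*$ in the past.
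\end{proof}

\section{Unstable solutions of elliptic type}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mathcal O$, $\mathcal N$ and $\ep_0$ as in Section \ref{s2}, so small that the conclusion of Theorem \ref{lin}(i) holds for all potentials in $\mathcal N$ and all $\ep\in\,]0,\ep_0[$. Denote by $x_\ep[U']$ the periodic solution associated with $U'\in\mathcal N$.

If $\nabla_xU(t,x_0(t))\equiv0$, we first add to $U$ a small function equal to $c(t)\cdot(x-x_0(t))$ near the graph of $x_0$. Here $c\not\equiv0$ is smooth and $L^2$-orthogonal to the $2d-1$ derivatives of the Keplerian motions with respect to $(\lambda,u)$ at $x_0$. This preserves the critical point. We may thus assume that $\nabla_xU(t,x_0(t))\not\equiv0$.

Enumerate $D=\{\ep_1,\ep_2,\dots\}$ without repetitions, and put $U_0=U$, $x^0=x_0$. We construct potentials $U_j\in\mathcal N$ and solutions $x^j=x_{\ep_j}[U_{j-1}]$, in such a way that $U_j-U_{j-1}$ vanishes near the graphs of $x^0,\dots,x^{j-1}$ and has zero gradient along $x^j$.

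Suppose that $U_{j-1}$ is known. The open set
$$
O=\{t:\nabla_xU_{j-1}(t,x^j(t))\neq0\}
$$
is not empty. Otherwise $x^j$ would solve the equation for every $\ep$. By uniqueness it would equal $x_\ep[U_{j-1}]$ for all small $\ep$, and hence equal $x_0$. This is impossible, since $U_{j-1}=U$ near the graph of $x_0$.

For $i<j$, the functions $x^i$ and $x^j$ solve \eqref{pk} with the same potential $U_{j-1}$ and different values of $\ep$. Subtracting the equations, we see that they cannot coincide on a subinterval of $O$. A finite union of closed nowhere dense sets does not cover $O$. So there is a bounded open set $\mathcal G$ which meets the graph of $x^j$ and whose closure avoids the graphs of $x^0,\dots,x^{j-1}$.

Apply Theorem \ref{gen} to $W=-1/|x|-\ep_jU_{j-1}$ and $x_*=x^j$, and put $U_j=U_{j-1}-V/\ep_j$. Given $\delta_0>0$, we can take $V$ so small that $\|U_j-U_{j-1}\|_{C^{j+\lceil1/\delta_0\rceil}}\leq2^{-j}\delta_0$ and
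$$
\ep_i\,|\partial_x^\beta(U_j-U_{j-1})(t,x)|\leq2^{-j}\exp\big(-1/|x-x^i(t)|\big),\qquad1\leq i<j,\quad|\beta|\leq3 .
$$

For $\delta_0$ small, the potentials $U_j$ stay in $\mathcal N$ and converge in $C^\infty$ to some $\widetilde U\in\mathcal N$, as close to $U$ as we wish. The difference $\widetilde U-U$ is flat along $x_0$. For each $i\geq1$, the function $V'=-\ep_i(\widetilde U-U_i)$ satisfies \eqref{rob} along $x^i$. Hence $x^i$ is a strongly unstable solution of \eqref{pk} with potential $\widetilde U$ and $\ep=\ep_i$. By uniqueness it is $x_{\ep_i}[\widetilde U]$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{chart}]
Put $\mathsf E=\cE/\nu^2$ and $\mathsf m=\partial_PY$, a smooth positive function of $(\chi,Y,\varpi)$. By \eqref{pend}, on the branch $Y>0$ the flow of $\cE$ satisfies
$$
\dot\chi=\nu\,\mathsf mY,\qquad Y=\big(2\mathsf E+\mathsf f\sin^2(\chi/2)\big)^{1/2}.
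$$
Moreover
$$
d\cE=\nu\,\mathsf mY\,(dp-dp_*)+O(\nu^2)\,dq+O(\nu^2/J)\,(dJ,dI'),
$$
and $dp-dp_*=dQ/a+o(1)\,dJ+O(1)\,dI'$. Near $q=q_0$ we have $Y\asymp1$, and all rescaled quantities are smooth in $(\chi,\mathsf E,\varpi)$. Since $\nu=o(J)$ and $\partial_{I'}\cE=O(\nu)$, we obtain (i).

For $\mathsf E>0$,
$$
\tau=\int_{q_0-q_s}^{\chi}\frac{d\chi}{\nu\,\mathsf mY},\qquad T=\int_0^{2\pi}\frac{d\chi}{\nu\,\mathsf mY}\leq\frac C\nu\log\frac1{\mathsf E}\leq\frac C{\nu J}.
$$
Differentiating under the integral sign,
$$
-\nu\,\partial_{\mathsf E}T=\int_0^{2\pi}\Big(\frac1{\mathsf mY^3}+O(Y^{-2})\Big)d\chi\asymp\frac1{\mathsf E}.
$$

To bound the derivatives of $\Psi$, use the coordinates $(\chi,\mathsf E,\varpi)$. Let $D$ stand for $\mathsf E\partial_{\mathsf E}$ or a component of $\partial_\varpi$, and let $D_0=Y\partial_\chi$. Let $\mathcal A$ be the algebra generated by the smooth functions of $(\chi,Y,\varpi)$ together with $\mathsf E/Y^2$ and $\sin(\chi/2)/Y$. Its elements are bounded. Direct differentiation shows that $DY/Y$ and $D_0Y/Y$ belong to $\mathcal A$, that $D$ and $D_0$ preserve $\mathcal A$, and that $[D,D_0]\in\mathcal AD_0$.

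Now $D_0\tau=1/(\nu\mathsf m)$. Each iterated $D$-derivative of $\tau$ or $T$ is bounded by a negative power of $J$ times $1+\int d\chi/Y$. Hence all iterated derivatives of $\tau$ and $T$ under $D,D_0$ are polynomially bounded. In the coordinates $(\tau,\mathsf E,\varpi)$ we have $\partial_\tau=\nu\mathsf mD_0$, and the derivative $D$ at fixed $\tau$ is $D-(D\tau)\partial_\tau$. The operators $\cE\partial_\cE,\partial_J,\partial_{I'}$ are combinations of these, with coefficients that are polynomially bounded together with their derivatives. This proves (ii) for the components $q,p$ of $\Psi$. The increments of the remaining angles are $\int_0^\tau\partial_J\cE$ and $\int_0^\tau\partial_{I_l}\cE$, so they obey the same bounds.

Taking $\tau=T$ gives the formula in (iii) and the bounds for the derivatives in $J$ and $I'$. The change of chart in (iii) is symplectic. Therefore $|\partial_\cE\Theta_0|=|\partial_JT|$ and $|\partial_\cE\Theta_l|=|\partial_{I_l}T|$, which gives the remaining bounds.
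\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Arn} V.I. Arnold, Instability of dynamical systems with several degrees of freedom, \emph{Soviet Math. Dokl.} 5 (1964), 581--585.
\bibitem{BO} A. Boscaggin and R. Ortega, Periodic solutions of a perturbed Kepler problem in the plane: from existence to stability, arXiv:1703.07857.
\bibitem{CM} C.M. Carballo and J.A.G. Miranda, Jets of closed orbits of Ma\~n\'e generic Hamiltonian flows, arXiv:1106.3500.
\bibitem{Dou} R. Douady, Stabilit\'e ou instabilit\'e des points fixes elliptiques, \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988), 1--46.
\bibitem{Fay} B. Fayad, Lyapunov unstable elliptic equilibria, \emph{J. Amer. Math. Soc.} 36 (2023); arXiv:1809.09059.
\bibitem{FMS} B. Fayad, J.-P. Marco and D. Sauzin, Attracted by an elliptic fixed point, \emph{Ast\'erisque} 416 (2020), 321--340.
\bibitem{FPSS} B. Fayad, J. Paradela, M. Saprykina and T.M. Seara, On the density of Lyapunov unstable elliptic equilibria, arXiv:2609.03722.
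\bibitem{Fej} J. F\'ejoz, On action-angle coordinates and the Poincar\'e coordinates, \emph{Regul. Chaotic Dyn.} 18 (2013).
\bibitem{KMV} V. Kaloshin, J.N. Mather and E. Valdinoci, Instability of resonant totally elliptic points of symplectic maps in dimension 4, \emph{Ast\'erisque} 297 (2004).
\bibitem{RR} L. Rifford and R. Ruggiero, Generic properties of closed orbits of Hamiltonian flows from Ma\~n\'e's viewpoint, \emph{Int. Math. Res. Not.} (2012).
\bibitem{Tre} D. Treschev, Evolution of slow variables in a priori unstable Hamiltonian systems, \emph{Nonlinearity} 17 (2004).
\end{thebibliography}

\end{document}
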